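\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\renewcommand{\L}{{\mathbb L}}
\newcommand{\M}{{\mathbb M}}
\renewcommand{\o}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fQ}{{\mathfrak Q}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\val}{val}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Branch components and ramified primes]{The exact range of the number of
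branch components and of ramified primes for actions of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a group of prime order $p$ act on a $3$-manifold or on a number field.
Sikora estimated the number $s$ of branch components, or of ramified primes,
in terms of the action on the first homology, or on the class group and the
units, and he asked for the best possible estimates. We determine the exact
set of values of $s$. For $3$-manifolds we do so for all $p$ and all data.
For number fields we do so for all $p$, all $p$-class groups and all orders of
the first cohomology group of the units, provided that no real place ramifies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Arithmetic topology regards a number field $\L$ as a closed $3$-manifold $M$
and its primes as knots. The class group $Cl(\L)$ plays the role of the torsion
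subgroup $H_{tor}(M)$ of $H_1(M)=H_1(M,\Z)$, and the units modulo roots of unity
play the role of $H_{free}(M)=H_1(M)/H_{tor}(M)$. Sikora \cite{Si} tested this
analogy on two problems about the group $G=C_p=\langle\tau\rangle$ of prime
order $p$. By an \emph{action} we mean a nontrivial, smooth, orientation
preserving action of $G$ on a closed, connected, oriented $3$-manifold.

\medskip
{\bf Problem T.} {\em How many components, $s$, can the branching set of an
action have, if the $G$-modules $H_{tor}(M)$ and $H_{free}(M)$ are known?}

\medskip
{\bf Problem N.} {\em How many places, $s$, can ramify in an extension $\L/\K$
with group $G$, if the $G$-modules $Cl(\L)$ and $\o_\L^*$ are known?}

\medskip
Write $h^i(V)=\dim_{\F_p}\hat H^i(G,V)$. This depends only on $i$ mod $2$, and
$h^0(V)=h^1(V)$ for finite $V$. For a finitely generated $G$-module $H$ with
torsion subgroup $T$ and free part $F=H/T$, put
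$$t=h^0(T),\qquad a=h^0(F),\qquad b=h^1(F).$$
For $H=H_1(M)$, Sikora proved that $s\le 1+t+b$ if $H_{free}(M/G)=0$, that
$s\le 1+h^0(H)+b$ in general, and that $s\ge 1+t$ if $s>0$ and
$H\cong T\oplus F$. He proved parallel bounds for number fields, and showed
by examples that equality can occur. Morin \cite{Mo} later gave a uniform
treatment of both cases through equivariant \'etale cohomology.

Our first result is a complete solution of Problem T.

\begin{theorem}\label{mainT}
Let $T$ and $F$ be the $\Z[G]$-modules $H_{tor}$ and $H_{free}$ of some action.
Consider all actions with $H_{tor}(M)\cong T$ and $H_{free}(M)\cong F$.

\noindent(1) An integer $s\ge1$ occurs for such an action if and only if
$$|s-1-t|\le a+b$$
and, when $p$ is odd,
\begin{enumerate}
\item[(i)] $s\equiv 1+t+a \pmod 2$ if $b=0$;
\item[(ii)] $s\ne 1$ if $t=0$ and $a$ is odd.
\end{enumerate}
(2) The value $s=0$ occurs if and only if $t\le a+b+1$ and, when $p=2$,
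\begin{enumerate}
\item[(iii)] $t>0$ or $ab$ is even;
\item[(iv)] $T$ is the discriminant module $W^*/W$ of a nondegenerate even
lattice $W$ on which $G$ acts by isometries.
\end{enumerate}
\end{theorem}

We can also prescribe the whole module $H=H_1(M)$. For $i=0,1$ let $r_i$ be the
rank of the connecting map $\partial_i:\hat H^i(G,F)\to\hat H^{i+1}(G,T)$.

\begin{theorem}\label{mainH}
Let $H$ be the first homology of some action. An integer $s\ge 1$ occurs for an
action with $H_1(M)\cong H$ if and only if $s=1+t-r_0-r_1+n_0+n_1$ for
integers $n_0,n_1$ such that
\begin{equation}\label{range}
0\le n_0\le a-r_0,\quad 0\le n_1\le b-r_1,\quad
n_0\equiv a-r_0 \!\!\pmod 2\ \text{ if $p$ is odd.}
\end{equation}
\end{theorem}

Since $h^0(H)=t+a-r_0-r_1$, the largest value is $1+h^0(H)+b-r_0-r_1$. So
Sikora's general upper bound is too large by exactly $r_0+r_1$. His lower bound
follows from the case $r_0=r_1=0$.

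We turn to Problem N. Let $Cl_p=Cl\otimes\Z_p$, and let $I\subset\Z[G]$ be the
augmentation ideal. If no infinite place ramifies, which is automatic for odd
$p$, then Herbrand's unit theorem gives $h^1(\o_\L^*)=1+h^0(\o_\L^*)\ge1$.

\begin{theorem}\label{mainN}
Let $p$ be any prime, $T$ any finite $\Z_p[G]$-module, $t=h^0(T)$, and
$b\ge 1$. There is a $G$-extension $\L/\K$, unramified at infinity, with
$$Cl_p(\L)\cong T,\qquad h^1(\o_\L^*)=b$$
and exactly $s$ ramified primes if and only if either
\begin{equation}\label{rangeN}
\max(b-t,\ t+1-b)\le s\le t+b,
\end{equation}
or $s=0$ and $b\in\{t,t+1\}$. For odd $p$ the field $\L$ can be chosen totally
real.
\end{theorem}

If $\L$ has no primitive $p$-th root of unity, then
$$\o_\L^*\otimes\Z_p\cong\Z_p^{b-1}\oplus(I\otimes\Z_p)^b\oplus\Z_p[G]^c$$
for some $c$. For such fields Theorem \ref{mainN} therefore solves the
$p$-primary form of Problem N, up to free summands of the units. The upper
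bound in \cite[Thm.~1.1(2)]{Si} is $1+t+b$ for these fields, so it is never
attained by them.

Theorem \ref{mainN} has limits. We do not prescribe $c$ or the prime-to-$p$
part of the class group. If $\mu_p\subset\L$, then $b$ does not determine the
unit module, and our range is optimal only as a function of $T$ and $b$. If
$p=2$ and a real place ramifies, we prove inequalities (Lemma \ref{count}) but
do not determine the exact range.

We claim no novelty for the inequalities $|s-1-t|\le a+b$ and (\ref{rangeN})
taken alone. The first can be extracted from the spectral sequences in
\cite{Si,Mo}. The second follows from Chevalley's formula, and its upper half
appears within Sikora's proof. Special cases of the parity obstructions are due
to Przytycki and Sokolov \cite{PS} and to Sikora \cite{Si2}. What is new is the
full list of obstructions, and the construction of an example for every value
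they allow and every choice of the data.

The topological proofs use equivariant framed links, as in
\cite{EE,PS,Sa}, together with an algebraic surgery on linking matrices.
Realization of \emph{rational} homology by free actions was treated by Bartel
and Page \cite{BP}. The arithmetic construction uses genus theory in the manner
of Yahagi \cite{Ya} and of Ozaki \cite{Oz1}, who realized every finite Iwasawa
module. Here we must control the units and the number of ramified primes
together with the class group. The case $s=0$ of Theorem \ref{mainN} is a
consequence of Ozaki's theorem on class field towers \cite{Oz2,HMR}, which
Kataoka and Ozaki \cite{KO} have used to prescribe units in unramified
$p$-extensions.

\section{Cyclic group actions on manifolds}

In this section we prove Theorems \ref{mainT} and \ref{mainH}. Our reference for
Tate cohomology is \cite{Br}. We often omit $G$ from the notation, and we read
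cohomological degrees modulo $2$.

\subsection{Algebraic preliminaries}
A \emph{lattice} is a finitely generated torsion-free $\Z[G]$-module. Let
$N=\sum_{g\in G}g$. For a lattice $V$ let $\cl(V)\in Cl(\Q(\zeta_p))$ be the
Steinitz class of $V\otimes_{\Z[G]}\Z[\zeta_p,1/p]$. This class is additive in
exact sequences, and it vanishes on $\Z$, $\Z[G]$ and $I\cong I^*$. By the
Diederichsen--Reiner theorem \cite[Thm.~74.3]{CR}, a lattice with $\cl(V)=0$
has the form
$$V\cong\Z^{h^0(V)}\oplus I^{h^1(V)}\oplus\Z[G]^c.$$
Every $\Z_p[G]$-lattice has the analogous decomposition over $\Z_p$.

\begin{lemma}\label{ext}
For a lattice $V$ and a finitely generated module $V'$, the connecting maps give
an isomorphism
$\Ext^1_{\Z[G]}(V,V')\cong\bigoplus_{i=0,1}\Hom(\hat H^i(V),\hat H^{i+1}(V'))$.
\end{lemma}

\begin{proof}
Both sides are killed by $p$ and are additive in $V$. So we may tensor with
$\Z_p$, and it is enough to treat $V=\Z[G]$, $\Z$, $I$. In these cases both
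sides are $0$, $H^1(G,V')$, $H^2(G,V')$ respectively.
\end{proof}

A \emph{form} is a lattice $W$ with a $G$-invariant symmetric bilinear map
$\phi:W\times W\to\Z$, possibly degenerate. Put $H(W)=\coker(W\to W^*)$. For
$p=2$ we call $W$ \emph{$\tau$-even} if $\phi(x,\tau x)$ is even for all $x$.
Replacing $\phi(x,y)$ by $\phi(x,\tau y)$ does not change $H(W)$. Hence
condition (iv) says that $T\cong H(W)$ for a nondegenerate $\tau$-even form.

The cup product defines bilinear forms $\beta_i$ on $V_i(W)=\hat H^i(W)$, with
values in $\hat H^{2i}(\Z)=\F_p$. The form $\beta_0$ is $\phi$ mod $p$ on
invariant vectors. The form $\beta_1$ is skew-symmetric, hence alternating for
odd $p$. For $p=2$ it is $\phi$ mod $2$ on anti-invariant vectors. Both forms
are alternating if $W$ is $\tau$-even.

Tate duality identifies $\hat H^i(W^*)$ with the dual of $V_i(W)$, and the map
$V_i(W)\to\hat H^i(W^*)$ is then the adjoint of $\beta_i$. Let $\nu_i(W)$ be the
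nullity of $\beta_i$, and put
$$\nu(W)=\nu_0(W)+\nu_1(W).$$
By the long exact sequence, the Tate hypercohomology of the complex
$[W\to W^*]$ has dimension $\nu(W)$ in every degree. In particular
$\nu(W)=h^0(H(W))$ if $\phi$ is nondegenerate.

Adding an orthogonal unimodular summand changes neither $H(W)$ nor $\nu(W)$. We
write $\langle1\rangle$ for $\Z$ with the form $xy$.

\subsection{Surgery on forms}

\begin{lemma}\label{surgery}
Let $0\ne\xi\in V_i(W)$ satisfy $\beta_i(\xi,\xi)=0$. There is a form $W'$ with
the same $H$, $\nu$ and $\cl$ as $W$, such that $V_i(W')$ is isometric to
$\xi^\perp/\langle\xi\rangle$. If $W$ is nondegenerate, or $\tau$-even, then so
is $W'$.
\end{lemma}

\begin{proof}
We may add to $W$ orthogonal summands $\Z[G]e_j$ with
$\phi(e_j,e_j)=\epsilon_j=\pm1$ and $\phi(e_j,ge_j)=0$ for $g\ne1$. These are
unimodular and cohomologically trivial, and they are $\tau$-even if $p=2$.

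Let $i=0$, and represent $\xi$ by $x\in W^G$. Then $p$ divides $\phi(x,x)$. So
for a suitable nonempty family of signs, $x'=x+\sum_j Ne_j$ is isotropic.

Let $i=1$, and represent $\xi$ by $x$ with $Nx=0$. The element
$\sum_g\phi(x,gx)g$ is fixed by $g\mapsto g^{-1}$ and has augmentation zero. Its
coefficients are even if $p=2$. It is therefore an integral combination of the
elements $2-g-g^{-1}$. The corresponding element for the vector $(g-1)e_j$ is
$\epsilon_j(2-g-g^{-1})$. So we can choose $x'=x+\sum_j(g_j-1)e_j$, with
$g_1=\tau$, such that $\phi(x',gx')=0$ for all $g$.

In both cases $U=\Z[G]x'$ is totally isotropic. It projects isomorphically onto
$\Z Ne_1$, respectively $Ie_1$. This is a $\Z$-direct summand of the unimodular
lattice $\Z[G]e_1$. Hence $W\to U^*$ is onto, and $U$ is a $\Z$-direct summand
of $W$. Put $W'=U^\perp/U$.

The complex $[W\to W^*]$ has a filtration with successive quotients
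$$[U\to (W/U^\perp)^*],\qquad [W'\to W'^*],\qquad [W/U^\perp\to U^*].$$
The first and last are acyclic. So $H$, $\nu$ and nondegeneracy are preserved.
Clearly $\cl$ and $\tau$-evenness are preserved too.

Finally, $U$ and $U^*$ have Tate cohomology $\F_p$ in degree $i$ and $0$ in
degree $i+1$, and $\hat H^i(U)$ maps onto $\langle\xi\rangle$. The sequence
$0\to U^\perp\to W\to U^*\to0$ gives $\hat H^i(U^\perp)=\xi^\perp$. The sequence
$0\to U\to U^\perp\to W'\to 0$ then gives the last claim.
\end{proof}

\begin{corollary}\label{normal}
Without changing $H$, $\nu$ or $\cl$, and preserving nondegeneracy and
$\tau$-evenness, one can achieve either of the following:
\begin{enumerate}
\item $(\nu_0,\nu_1)$ is any given pair of nonnegative integers with sum $\nu$;
\item $V_1=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Surgery on a nonzero vector in the radical of $\beta_i$ lowers $\nu_i$ by
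one. Hence it raises $\nu_{i+1}$ by one.

(2) If $\beta_1$ is alternating and $V_1\ne 0$, any surgery with $i=1$ lowers
$\dim V_1$. Otherwise $p=2$, the form $W$ is not $\tau$-even, and
$\beta_1(\xi,\xi)=1$ for some $\xi$. Add the rank one lattice $I$ with the form
$xy$, and let $\xi_0$ generate $V_1(I)$. The vector $\xi+\xi_0$ is isotropic and
is not in the radical. Surgery on it gives a net decrease of $\dim V_1$ by one.
\end{proof}

\begin{proposition}\label{algebra}
Let $W$ be a form, and let $T,F,t,a,b,r_0,r_1$ be associated with $H=H(W)$.
\begin{enumerate}
\item We have $r_0+r_1\le t$ and $\nu(W)=t-r_0-r_1+n_0+n_1$, where $n_0,n_1$
satisfy (\ref{range}). If $W$ is $\tau$-even, then
\begin{equation}\label{both}
n_0\equiv a-r_0,\qquad n_1\equiv b-r_1\pmod 2.
\end{equation}
\item Every pair $n_0,n_1$ satisfying (\ref{range}) arises from a form $W'$ with
$H(W')\cong H$ and $\cl(W')=\cl(W)$. If $W$ is $\tau$-even and (\ref{both})
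holds, then $W'$ can be chosen $\tau$-even.
\item Let $0\le r_0'\le a$, $0\le r_1'\le b$ and $r_0'+r_1'\le t$. There is a
form $W'$ with the same $T$, $F$ and $\cl$ as $W$, whose connecting maps have
ranks $r_0',r_1'$. It is $\tau$-even if $W$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$ be the radical of $\phi$ and $\bar W=W/Z$. Then $T=\bar W^*/\bar W$ and
$F=Z^*$, and $H$ is the pushout of $0\to\bar W^*\to W^*\to F\to0$ along
$\bar W^*\to T$. Put $d_0=a$ and $d_1=b$, so that $d_i=h^i(Z)$.

By Lemma \ref{ext}, an extension $W$ of $\bar W$ by $Z$ amounts to an arbitrary
pair of linear maps
$$\delta_i:V_{i+1}(\bar W)\to\hat H^i(Z),\qquad i=0,1.$$
Let $R_i$ be the radical of $\beta_{i+1}$ on $V_{i+1}(\bar W)$. Then
$\dim R_0+\dim R_1=\nu(\bar W)=t$.

Up to sign, $\partial_i$ is the transpose of $\delta_i$ followed by the map
$\hat H^{i+1}(\bar W^*)\to\hat H^{i+1}(T)$. The kernel of the latter map is the
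annihilator of $R_i$. Thus $\partial_i$ is determined by $\delta_i|R_i$, and
$r_i$ is the rank of $\delta_i|R_i$. In particular $r_0+r_1\le t$.

The form on $V_i(W)$ is pulled back from $V_i(\bar W)$. So the long exact
sequence gives
\begin{equation}\label{nu}
\nu(W)=\sum_{i=0,1}\bigl(\dim\coker\delta_i+
\nul(\beta_{i+1}|\ker\delta_i)\bigr).
\end{equation}

(1) The image of $\ker\delta_i$ in the nondegenerate space
$V_{i+1}(\bar W)/R_i$ has codimension $c_i=\operatorname{rank}\delta_i-r_i$.
Its nullity $c_i'$ therefore satisfies $0\le c_i'\le c_i$, and
$c_i'\equiv c_i$ mod $2$ if $\beta_{i+1}$ is alternating. The $i$-th term of
(\ref{nu}) equals $\dim R_i-r_i+n_i$, where $n_i=(d_i-r_i-c_i)+c_i'$. This
proves (1).

(2) Choose a unimodular form $U$ with $\cl(U)=0$ and
$\dim V_{i+1}(U)=d_i-r_i-n_i$ for $i=0,1$. One can build $U$ from
$\langle 1\rangle$, the hyperbolic form $I\oplus I^*$ and, for $p=2$, the rank
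one form on $I$. In the $\tau$-even case use the hyperbolic forms
$\Z\oplus\Z^*$ and $I\oplus I^*$.

Define an extension $W'$ of $\bar W\oplus U$ by $Z$ through the following maps
$\delta_i'$. On $R_i$ let $\delta_i'=\delta_i$. On a complement of $R_i$ in
$V_{i+1}(\bar W)$ let $\delta'_i=0$. On $V_{i+1}(U)$ let $\delta_i'$ be
injective, with image meeting $\delta_i(R_i)$ trivially. Give $W'$ the pulled
back form. By (\ref{nu}), $\nu(W')$ has the required value. The maps
$\partial_i$ are unchanged, so $H(W')\cong H$ by Lemma \ref{ext}.

(3) By Corollary \ref{normal}(1) we may change $\bar W$ so that
$\dim R_i\ge r_i'$ for both $i$. Now choose $\delta_i$ with rank $r_i'$ on
$R_i$.
\end{proof}

\subsection{Forms and $3$-manifolds}
Let $M$ carry an action. A \emph{filling} of $M$ is a compact, oriented, simply
connected $4$-manifold $X$ with $\partial X=M$, to which the action extends
smoothly with at least one fixed point.

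\begin{lemma}\label{filling}
Every action has a filling. A free action has a filling with finitely many
fixed points.
\end{lemma}

\begin{proof}
A fixed circle has a neighborhood $S^1\times D^2$ in which $G$ rotates the second
factor. Attach a handle $D^2\times D^2$ to $M\times[0,1]$ along each such
neighborhood. The action on the new boundary is free.

The bordism group $\Omega_3^{SO}(BG)=H_3(BG)=\Z/p$ is generated by a lens space.
So this free action is freely bordant to a nonempty union of linear actions on
$S^3$, which we cap off by balls. Surgeries on free orbits of $0$-spheres and of
circles now make the resulting manifold connected and simply connected. The
circles can be made disjoint from the fixed set and from their translates by
general position.
\end{proof}

\begin{proposition}\label{toform}
Let $X$ be a filling of $M$, and let $W=H_2(X)$ with the intersection form. Then
$\cl(W)=0$ and $H(W)\cong H_1(M)$. If $s>0$, then $s=\nu(W)+1$. If $s=0$, then
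$\nu(W)\le1$. If $p=2$ and $X^G$ is finite, then $W$ is $\tau$-even.
\end{proposition}

\begin{proof}
By duality, $W$ is torsion-free and is the only reduced homology group of $X$.
Also $H_2(X,M)=W^*$, so $H(W)\cong H_1(M)$. The chain groups of an equivariant
triangulation are permutation modules, so $\cl(W)=0$.

We use equivariant Tate cohomology $\hat H_G^*$. It is the abutment of a
spectral sequence with terms $\hat H^i(G,H^j)$, and it is unchanged by
restriction to the fixed set \cite[Ch.~VII, \S10]{Br}.

Suppose $s>0$. Let $M_0$ be the complement in $M$ of a small invariant open ball
around a fixed point, and let $x\in M_0^G$. The pairs $(X,M_0)$ and $(X,x)$ have
cohomology only in degree $2$, where the restriction map is $W\to W^*$. The
sequence of the triple shows that $\dim\hat H^n_G(M_0,x)=\nu(W)$ for all $n$.
The set $M_0^G$ consists of an arc and $s-1$ circles, so this dimension is also
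$s-1$.

Suppose $s=0$. Then $\hat H_G^*(M)=0$, so the middle map in
$$\hat H^{n-2}(W)\to\hat H_G^n(X,M)\to\hat H_G^n(X)\to\hat H^{n-2}(W^*)$$
is bijective. Let $B$ be an invariant open ball around a fixed point of $X$.
Comparison with the pair $(X,X\setminus B)$ shows that the top row of the
spectral sequence of $(X,M)$ survives. Hence the first map is injective. The
kernel of the last map is a quotient of $\hat H^n(\Z)$. So $\nu_0\le1$ and
$\nu_1=0$.

Finally let $p=2$ and let $X^G$ be finite. Represent $x\in W$ by a surface
$\Sigma$ that misses $X^G$ and is transverse to $\tau\Sigma$. Then $\tau$ acts
freely on $\Sigma\cap\tau\Sigma$, so $\phi(x,\tau x)$ is even.
\end{proof}

\begin{proposition}\label{tomanifold}
Let $W$ be a form with $\cl(W)=0$.
\begin{enumerate}
\item[(a)] There is an action with $H_1(M)\cong H(W)$ and $s=\nu(W)+1$.
\item[(b)] Assume that $\nu(W)\le1$, and that $p$ is odd or $W$ is $\tau$-even.
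Then there is a free action with $H_1(M)\cong H(W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Corollary \ref{normal}(2) we may assume that
$W=\Z^\alpha\oplus\bigoplus_j\Z[G]e_j$. Every basis of $V_0=\F_p^\alpha$ lifts
to a basis of $\Z^\alpha$ after one vector is rescaled. We first add
$\langle1\rangle$ to $W$ and choose a good basis of the trivial summand.

In case (a) the form $\beta_0$ is now diagonalizable, even for $p=2$, because it
is not alternating. So there is a basis $x_1,\dots,x_k$ with
\begin{equation}\label{diag}
\phi(x_i,x_j)\equiv0\pmod p\qquad(1\le i<j\le k).
\end{equation}
In case (b) we choose a basis $x_0,\dots,x_k$ that satisfies (\ref{diag}) and
\begin{equation}\label{free}
\phi(x_i,x_i)\not\equiv0,\quad \phi(x_0,x_i)\not\equiv0\pmod p
\qquad(1\le i\le k).
\end{equation}
For odd $p$, diagonalize $\beta_0$ with the radical vector, if there is one, in
position $0$. Then replace $x_0$ by $x_0+x_1+\dots+x_k$.

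For $p=2$, the original $\beta_0$ is alternating of nullity at most $1$. The
same is true of the $\alpha\times\alpha$ matrix with zeros on the diagonal and
ones elsewhere. So this is the Gram matrix mod $2$ of some basis $y_i$ of
$\Z^\alpha$. Let $x_0$ generate the added summand, and put $x_i=x_0+y_i$. Note
that here $\phi(x_0,e_j)=0$ and $\phi(e_j,\tau e_j)$ is even.

Let $G$ act on $S^3=\partial B^4$ by rotation about an axis $A$. We realize the
Gram matrix of $W$ as the linking matrix of an invariant framed link. The vector
$x_i$, $i\ge1$, will correspond to an invariant knot $K_i$, and $ge_j$ to a knot
$gE_j$ in a free orbit. In case (b), $x_0$ will correspond to $A$.

Start with disjoint oriented knots $\bar K_i$, $\bar E_j$ in $S^3/G\cong S^3$
that miss the branch circle. Take their linking numbers with that circle to be
$\ell_i$, prime to $p$, and $p\ell_j'$. Their preimages are invariant knots
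$K_i$ and free orbits $\{gE_j\}$, with $\lk(K_i,A)=\ell_i$ and
$\lk(gE_j,A)=\ell_j'$. In case (b) take $\ell_i=\phi(x_0,x_i)$ and
$\ell'_j=\phi(x_0,e_j)$. If $p=2$, let $\bar E_j$ be a small unknot when
$\phi(e_j,\tau e_j)$ is even. Otherwise, which happens only in case (a), let it
be a curve winding twice around the branch circle whose preimage is a Hopf link.

The linking number of two invariant knots that miss $A$ is $p$ times the linking
number of their images. In particular $p$ divides $\lk(K_i,K_j)$.

Given two components other than $A$, join them by a generic arc. Make a clasp of
either sign along this arc and along all its translates. This changes the
linking numbers in one $G$-orbit of unordered pairs of components, and no
others. The change is $\pm p$ for a pair $\{K_i,K_j\}$, it is $\pm2$ for a pair
$\{E_j,\tau E_j\}$ when $p=2$, and it is $\pm1$ in all other cases. By
(\ref{diag}) and the choice of the $\bar E_j$, such moves produce all the
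required linking numbers. Frame the components by the diagonal of the Gram
matrix.

Attach $2$-handles to $B^4$ along this link. The action permutes the handles on
the $gE_j$, and it extends over a handle on $A$ as in Lemma \ref{filling}.

A framing of $K_i$ lifted from the quotient is divisible by $p$. With respect to
it, $\tau$ acts on $S^1\times D^2$ by $(z,w)\mapsto(\zeta z,w)$, where $\zeta$ is
a primitive $p$-th root of unity. After $n$ twists of the framing the action is
$(z,w)\mapsto(\zeta z,\zeta^{\pm n}w)$. This extends linearly over the handle,
and it is free on the new solid torus $D^2\times S^1$ if $p\nmid n$.

We obtain a filling $X$ with intersection form $W$. In case (a) the axis
survives in $M=\partial X$, and Proposition \ref{toform} gives $s=\nu(W)+1$. In
case (b) the action on $M$ is free, by (\ref{free}).
\end{proof}

\subsection{Proofs of the topological theorems}

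\begin{proof}[Proof of Theorem \ref{mainH}]
By Lemma \ref{filling} and Propositions \ref{toform} and \ref{tomanifold}(a),
the positive values of $s$ are the numbers $\nu(W)+1$, where $\cl(W)=0$ and
$H(W)\cong H$. At least one such form exists. Now apply Proposition
\ref{algebra}(1),(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainT}]
(1) In the same way, and by Proposition \ref{algebra}(3), the numbers $s-1\ge0$
that occur are exactly the numbers
$$\nu=t-r_0-r_1+n_0+n_1,$$
where $r_0,r_1\ge0$, $r_0+r_1\le t$, and (\ref{range}) holds. They satisfy
$|\nu-t|\le a+b$. For $p=2$ every $\nu\ge0$ in this interval is obtained, by
taking either $r_0=r_1=0$ or $n_0=n_1=0$.

Now impose the congruence $n_0\equiv a-r_0$. If $b=0$, it forces
$\nu\equiv t+a$. If $t=0$ and $a$ is odd, it forces $\nu\ge1$. These are
conditions (i) and (ii). Conversely, let $\nu\ge0$ lie in the interval and
satisfy both conditions.

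If $\nu\ge t$, we can take $r_0=r_1=0$ unless $\nu=t$ and $a$ is odd. In that
case $b,t\ge1$, and we take $r_0=n_1=1$, $r_1=n_0=0$.

If $r=t-\nu>0$, take $n_0=n_1=0$ and $r_1=r-r_0$. Here $r_0=a$ if $r\ge a$.
Otherwise $r_0$ is the one of $r,r-1$ that is congruent to $a$; when $b=0$ this
is $r$, by (i).

(2) If a free action exists, then Lemma \ref{filling} and Proposition
\ref{toform} give a form with $\nu\le1$. So $t\le a+b+1$. For $p=2$ this form is
$\tau$-even. Dividing by its radical gives (iv), and (\ref{both}) gives (iii).

Conversely, let $t\le a+b+1$, and choose $\nu\in\{0,1\}$ with
$\nu\equiv t+a+b$. Then $|\nu-t|\le a+b$ and (i) holds. By the argument for (1),
$\nu$ has a representation with $n_0\equiv a-r_0$, unless $t=0$ and $ab$ is odd.
In this exceptional case $\nu=1$ has such a representation. For odd $p$ we
conclude by Propositions \ref{algebra} and \ref{tomanifold}(b).

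For $p=2$ the exceptional case is excluded by (iii). The congruence
$\nu\equiv t+a+b$ then gives $n_1\equiv b-r_1$ as well. Take a nondegenerate
$\tau$-even form with cokernel $T$, and add $F^*$ with the zero form. The class
$\cl$ is trivial because $p=2$. Proposition \ref{algebra}(3),(2) gives a
$\tau$-even form with the same $T,F$ and with $\nu\le1$. Proposition
\ref{tomanifold}(b) completes the proof.
\end{proof}

\section{Cyclic group actions on number fields}

In this section we prove Theorem \ref{mainN}. For a cyclic extension $k'/k$ of
prime degree $p$ with $s$ ramified places, Chevalley's formula
\cite[Ch.~13, Lemma 4.1]{La} reads
$$|Cl_p(k')^{\Gal(k'/k)}|=
\frac{|Cl_p(k)|\,p^{s-1}}{[\o_k^*:\o_k^*\cap Nk'^*]}.$$

\subsection{The inequalities}
Let $\L/\K$ be a $G$-extension with $s$ ramified places, of which $s_0$ are
finite. Put $T=Cl_p(\L)$, $t=h^0(T)$ and $b=h^1(\o_\L^*)$. Let $T_G$ denote the
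coinvariants.

If $s>0$, the norm $T_G\to Cl_p(\K)$ is onto. Let $p^v$ be the order of its
kernel. Let $u$ be the dimension of the span of the classes of the ramified
primes in $\hat H^0(T)$.

\begin{lemma}\label{count}
If $s>0$, then
$$b=s_0+t-u-v,\qquad u\le\min(s_0,t),\qquad v\le\min(s-1,t).$$
Hence $|s_0-b|\le t$ and $s\ge t+1-b$. If $s=0$, let $\Gamma$ be the Galois
group over $\K$ of the Hilbert $p$-class field of $\L$. Then $b=t+1$ if the
extension $\Gamma$ of $G$ by $T$ splits, and $b=t$ otherwise.
\end{lemma}

\begin{proof}
By Hilbert's Theorem 90, $H^1(G,\o_\L^*)$ is the group of invariant principal
ideals of $\L$ modulo the principal ideals of $\K$. Therefore
$$p^b=p^{s_0}|Cl_p(\K)|/|T'|,$$
where $T'\subset T$ is generated by the classes of invariant ideals. We also
have $|T_G|=|T^G|=p^t|NT|$.

If $s>0$, the image of $Cl_p(\K)$ in $T$ is $NT$. So $|T'|=p^u|NT|$, which gives
the formula for $b$, and $|Cl_p(\K)|\ge|NT|$, which gives $v\le t$. Chevalley's
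formula gives $v\le s-1$. The bound on $u$ is clear.

If $s=0$, then $|Cl_p(\K)|=|\Gamma^{ab}|=p|T_G|$, and $T'$ is the image of the
transfer $\Gamma^{ab}\to T$. This image is $NT+\langle\gamma^p\rangle$, where
$\gamma$ lifts $\tau$. The class of $\gamma^p$ in $\hat H^0(T)$ is the class of
the extension.
\end{proof}

The next theorem shows that $u$ and $v$ obey no further relation.

\begin{theorem}\label{realize}
Let $T$ be a finite $\Z_p[G]$-module and $s\ge1$. Let $f_1,\dots,f_s\in T^G$, and
let $w_1,\dots,w_{s-1}\in T$ satisfy $Nw_j=0$. There is a $G$-extension $\L/\K$
with exactly $s$ ramified primes, and an isomorphism $Cl_p(\L)\cong T$ taking
the classes of these primes to $f_1,\dots,f_s$, such that
$$|Cl_p(\K)|=|T_G/\langle w_1,\dots,w_{s-1}\rangle|.$$
The field $\L$ is totally real if $p$ is odd, and $\K$ is totally complex if
$p=2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mainN}]
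Necessity is Lemma \ref{count}. Suppose (\ref{rangeN}) holds. Then $s\ge1$ and
$$0\le s+t-b\le\min(s,t)+\min(s-1,t).$$
Write $s+t-b=u+v$ with $0\le u\le\min(s,t)$ and $0\le v\le\min(s-1,t)$. Choose
the $f_i$ to span a $u$-dimensional subspace of $\hat H^0(T)$. Choose the $w_j$
to span a $v$-dimensional subspace of $\hat H^{-1}(T)\subset T_G$. Theorem
\ref{realize} and Lemma \ref{count} give the required extension.

For $s=0$, let $\Gamma$ be a split extension of $G$ by $T$ if $b=t+1$, and a
nonsplit one if $b=t\ge1$. Every finite $p$-group is the Galois group of the
maximal unramified $p$-extension of some number field $\K$. This field can be
taken totally complex \cite{Oz2} or, for odd $p$, totally real \cite{HMR}.
Apply this to $\Gamma$, let $\L$ be the fixed field of $T$, and use Lemma
\ref{count}.
\end{proof}

The rest of this section proves Theorem \ref{realize}.

\subsection{Tools from class field theory}
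Let $q$ be a power of $p$, and let $k$ be a number field, containing
$\sqrt{-1}$ if $p=2$. Write $U_\fq$ for the local units at a prime $\fq$.

\begin{lemma}\label{cheb}
Let $S$ be a finite set of primes and $\lambda:\o_{k,S}^*\to\Z/q$ a
homomorphism. Let $\M/k$ be a finite abelian extension that is linearly disjoint
from $k'=k(\mu_q,(\o_{k,S}^*)^{1/q})$, and let $\gamma\in\Gal(\M/k)$. There are
infinitely many primes $\fq$ of absolute degree one, with Frobenius $\gamma$ in
$\M$, such that $\lambda$ extends to a continuous surjection $U_\fq\to\Z/q$.
\end{lemma}

\begin{proof}
Since $p$ is odd or $\sqrt{-1}\in k$, we have
$H^1(\Gal(k(\mu_q)/k),\mu_q)=0$; see \cite[Ch.~IX, \S1]{NSW}. So
$\o_{k,S}^*$ modulo $q$-th powers injects into $k(\mu_q)^*$ modulo $q$-th powers.
By Kummer theory, $\Gal(k'/k(\mu_q))=\Hom(\o_{k,S}^*,\mu_q)$. Identify $\mu_q$
with $\Z/q$, and apply Chebotarev's theorem to
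$(\lambda,\gamma)\in\Gal(k'\M/k)$. The $q$-th power residue symbol is the
required surjection.
\end{proof}

Now assume that $Cl_p(k)=0$. Then a continuous homomorphism from
$\prod_{\fq\in S}k_\fq^*\times\prod_{\fq\notin S}U_\fq$ to a finite abelian
$p$-group, trivial on $\o_{k,S}^*$, extends uniquely to the idele class group.
It therefore defines an abelian extension of $k$. Here $S$ may be empty.

\begin{lemma}\label{genus}
Let $k'/k$ be the cyclic extension, with group $\Delta=\Z/q$, defined by
$\sum_\fq\chi_\fq:\prod_\fq U_\fq\to\Z/q$. Put $Y=\bigoplus_\fq\chi_\fq(U_\fq)$.
The largest abelian $p$-extension of $k$ that contains $k'$ and is unramified
over $k'$ has group $Y/\operatorname{im}(\o_k^*)$ over $k$, and group
$Cl_p(k')_\Delta$ over $k'$.
\end{lemma}

\begin{proof}
An abelian $p$-extension of $k$ containing $k'$ is unramified over $k'$ exactly
when its reciprocity map on each $U_\fq$ factors through $\chi_\fq$. This gives
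the first claim. The second holds because $\Delta$ is cyclic.
\end{proof}

\subsection{A base field with $s$ ramified primes}
For odd $p$ let $k_n$ be the subfield of degree $p^n$ of $\Q(\mu_{p^{n+1}})$. For
$p=2$ let $k_n=\Q(\mu_{2^{n+2}})$. The field $k_n$ has a single prime $\fp$
above $p$, and $Cl_p(k_n)=0$ \cite[Thm.~10.4]{Wa}. Its unit rank is $p^n-1$.

The image of $\o_{k_n}^*$ in $U_\fp/U_\fp^p$ has dimension at least $p^n-1$. For
$p=2$ this holds because a unit that is a square at $\fp$ generates an
unramified extension, and so is a square. For odd $p$, the maximal pro-$p$
extension of $\Q$ unramified outside $p$ has procyclic abelianization, so it
equals $\bigcup_m k_m$. Hence the group of principal units at $\fp$, which is
$\Z_p^{p^n}$, has quotient $\Z_p$ modulo the closure of the global units.

\begin{lemma}\label{base}
For all $n,s\ge1$ there is a field $\K_0\supset k_n$, totally real if $p$ is
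odd, with the following properties.
\begin{enumerate}
\item $\L_0=\K_0k_{n+1}$ has degree $p$ over $\K_0$, and
$Cl_p(\L_0)=Cl_p(\K_0)=0$.
\item Exactly $s$ primes $\fp_1,\dots,\fp_s$ ramify in $\L_0/\K_0$, and they lie
above $p$.
\item Let $\bar U_i$ be the free $\Z_p$-module of principal units at $\fp_i$
modulo torsion. The image of $\o_{\K_0}^*$ in $\bar U_i\otimes\F_p$ has
dimension at least $p^n-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $k\supset k_n$ is totally real if $p$ is odd, that $l=kk_{n+1}$ is
ramified over $k$ at a nonempty set $S$ of primes, and that $Cl_p(l)=0$. Then
$Cl_p(k)=0$. For each $\fp\in S$ choose a character $\chi_\fp:k_\fp^*\to\Z/p$
that is either unramified (possibly trivial) or defines the completion of $l$.
We claim that there is a cyclic extension $k'\ne l$ of $k$, of degree $p$, with
these local characters and with $Cl_p(lk')=0$. Note that $lk'/l$ will be
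unramified above $S$.

Let $p$ be odd. The group of $k(\mu_p,(\o_{k,S}^*)^{1/p})/k$ has no quotient of
order $p$, because $\mu_p\not\subset k$. Lemma \ref{cheb} gives a prime $\fq$,
inert in $l$, and a surjection $\chi_\fq:U_\fq\to\Z/p$ equal to
$-\sum\chi_\fp$ on the $S$-units. These characters define $k'$. Exactly one
prime ramifies in $lk'/l$, so $Cl_p(lk')=0$ by Chevalley's formula.

Let $p=2$. Then $l=k(\sqrt\zeta)$, where $\zeta$ is a root of unity of order
$2^{n+2}$. Since $-\zeta=N\sqrt\zeta$ and $-1$ is a square, every
$\chi_\fp(\zeta)$ vanishes. Choose an odd prime $\fq_0$ inert in $l$, with
quadratic residue character $\chi_{\fq_0}$. Then $\chi_{\fq_0}(\zeta)\ne0$.
Lemma \ref{cheb} gives another odd prime $\fq$ with
$\chi_\fq=\chi_{\fq_0}+\sum\chi_\fp$ on the $S$-units. As
$\chi_\fq(\zeta)\ne0$, this prime is also inert in $l$. These characters define
$k'$. Exactly two primes ramify in $lk'/l$. The unit $\sqrt\zeta$ is not a local
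norm at $\fq_0\o_l$, because $\chi_{\fq_0}(N\sqrt\zeta)\ne0$. Again Chevalley's
formula gives $Cl_2(lk')=0$. This proves the claim.

Start with $k=k_n$, and apply the claim repeatedly with all $\chi_\fp$ trivial,
until $|S|\ge s$. Then apply it once more. In this last step take $\chi_\fp$
unramified and nontrivial at $s$ primes of $S$, and let it define the completion
of $l$ at the others. The latter primes cease to ramify. This gives (1) and (2).

Each $\K_{0,\fp_i}$ is cyclic of degree $p$ over the completion of $k_n$. The
induced map on local units modulo $p$-th powers therefore has kernel of
dimension at most $1$. Dividing by torsion loses at most one more dimension.
This gives (3).
\end{proof}

\subsection{Proof of Theorem \ref{realize}}
Choose a power $q\ge p$ of $p$ that kills $T$, and generators $z_1,\dots,z_d$ of
$T$, with $d\ge1$. Put $m=2d$, $\Lambda=\Z_p[G]$ and $R=(\Z/q)[G]$. Define a
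surjection $\rho:R^m\to T$ by sending the first $d$ basis vectors to
$z_1,\dots,z_d$ and the others to $0$.

Take $\L_0/\K_0$ from Lemma \ref{base}, with $p^n\ge2s+pm+2$, and identify its
group with $G$. Let $S=\{\fP_1,\dots,\fP_s\}$ be the ramified primes of $\L_0$.
We shall obtain $\L/\K$ by a cyclic base change of degree $q$.

\medskip
{\bf Step 1: the units of $\L_0$.}
Let $E\subset E_S$ be $\o_{\L_0}^*\otimes\Z_p$ and $\o_{\L_0,S}^*\otimes\Z_p$
modulo torsion, written additively. The torsion is trivial for odd $p$. For
$p=2$ it is generated by $\sqrt\zeta$, and it is cohomologically trivial because
$N\sqrt\zeta=-\zeta$ generates its invariants. So dividing by the torsion does
not affect Tate cohomology, and $E^G$ and $E_S^G$ come from $\K_0$.

The group $H^1(G,\o_{\L_0,S}^*)$ embeds in the $S$-class group of $\K_0$, since
no prime outside $S$ ramifies. So it vanishes. The Herbrand quotient of the
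$S$-units is $p^{s-1}$. Hence $E_S$ is the sum of $\Z_p^{s-1}$ and a free
$\Lambda$-module.

The valuation map $\val:E_S\to\Z_p^s$ is onto and has kernel $E$. It sends
$E_S^G$ into $p\Z_p^s$, so it is already onto on the free summand. Choose a
basis of that summand consisting of elements $\pi_1,\dots,\pi_s$, which map to
the standard basis, and of elements of $E$. Subtract multiples of the $N\pi_i$
from the basis of $\Z_p^{s-1}$, so that it lies in $E$. We obtain
$$E_S=\bigoplus_{j<s}\Z_p\eta_j\oplus\bigoplus_{i\le s}\Lambda\pi_i\oplus P,
\qquad
E=\bigoplus_{j<s}\Z_p\eta_j\oplus\bigoplus_{i\le s}I\Lambda\pi_i\oplus P,$$
where the $\eta_j$ are invariant and $P$ is free. In particular
$E^G=\bigoplus_j\Z_p\eta_j\oplus NP$. So $P$ has rank at least
$p^n-s\ge s+pm+1$.

By Lemma \ref{base}(3), the image of $NP$ in each $\bar U_i\otimes\F_p$ has
dimension at least $p^n-3-(s-1)\ge s$. We can therefore choose, one after
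another, characters $\chi_i:U_{\fp_i}\to\bar U_i\to\Z/q$ whose restrictions to
$NP$ are linearly independent mod $p$. The map
$$\theta_S=(\chi_i\circ N)_i:E\to(\Z/q)^s$$
is then onto on $P$. After a change of basis we may write
$P=P_1\oplus P_2\oplus\Lambda e$. Here $P_1$ is free of rank $s$ and maps onto
$(\Z/q)^s$, $P_2$ is free of rank at least $pm$, and $\theta_S$ kills
$P_2\oplus\Lambda e$.

\medskip
{\bf Step 2: the residue characters.}
A $\Lambda$-map $\theta$ with values in $R$ is equivalent to a homomorphism
$\lambda$ with values in $\Z/q$, by the rule
$\theta(x)=\sum_g\lambda(g^{-1}x)g$. The augmentation of $\theta(x)$ is
$\lambda(Nx)$.

Choose $y_j\in R^m$ with $\rho(y_j)=w_j$. Define a $\Lambda$-map
$\theta':E_S\to R^m$ by the conditions
$$\rho\theta'(\pi_i)=-f_i,\quad \theta'(\eta_j)=Ny_j,\quad
\theta'(P_1\oplus\Lambda e)=0,\quad \theta'(P_2)=\ker\rho.$$
The last condition can be met because $\ker\rho$ has at most $pm$ generators.
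Since $f_i\in T^G$ and $Nw_j=0$, we have $\rho\theta'(E)=0$. Let
$\lambda_1,\dots,\lambda_m$ correspond to the coordinates of $\theta'$.

Next choose $\lambda_0:E_S\to\Z/q$, with associated map $\theta_0:E_S\to R$,
such that $\theta_0(e)=\tau-1$ and
\begin{equation}\label{sum}
\sum_{i=1}^s\chi_i+\sum_{j=0}^m\lambda_j=0\quad\text{on }E^G.
\end{equation}
The two conditions agree on $Ne$, where every term vanishes. They can be met
together because $E^G+\Lambda e$ is a $\Z_p$-direct summand of $E_S$.

Put $Y=(\Z/q)^s\oplus R\oplus R^m$ and
$\theta=(\theta_S,\theta_0,\theta'):E\to Y$. Let $\sigma:Y\to\Z/q$ be the sum of
all coefficients, and extend $\rho$ by zero to $Y$. We claim that
\begin{equation}\label{exact}
E\xrightarrow{\ \theta\ }Y\xrightarrow{(\rho,\sigma)}T\oplus\Z/q\to0
\end{equation}
is exact. The composite vanishes, by (\ref{sum}) applied to norms. Take an
element of $\ker(\rho,\sigma)$. Subtracting elements of $\theta(P_1)$ and
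$\theta(P_2)$ makes its first and last components zero. What remains lies in the
augmentation ideal of $R$, which is $\theta(\Lambda e)$. This proves the claim.

\medskip
{\bf Step 3: the fields.}
We choose primes $\fQ_0,\dots,\fQ_m$ of $\L_0$ by Lemma \ref{cheb}, so that each
$\lambda_j$ extends to a surjection $U_{\fQ_j}\to\Z/q$. We take them of degree
one and above distinct rational primes that are unramified in $\L_0$. The prime
$\fq_j$ of $\K_0$ below $\fQ_j$ then splits in $\L_0$, and
$U_{\fq_j}=U_{\fQ_j}$. The $j$-th coordinate map $E_S\to R$ extends to an
equivariant surjection $\prod_gU_{g\fQ_j}\to R$.

First choose $\fQ_0,\dots,\fQ_d$. The equivariant surjection
$$\prod_{j=1}^d\prod_{g\in G}U_{g\fQ_j}\to R^d\xrightarrow{\ \rho\ }T$$
kills the global units. It defines an abelian extension $\M/\L_0$, Galois over
$\K_0$, whose group is the $G$-module $T$. This extension is unramified outside
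$\fq_1,\dots,\fq_d$. The reciprocity law applied to $\pi_i$ shows that the
Frobenius of $\fP_i$ in $\M$ is $-\rho\theta'(\pi_i)=f_i$.

The Kummer field in Lemma \ref{cheb} is unramified outside $p$, the field $\M$ is
unramified above $p$, and $Cl_p(\L_0)=0$. So these two fields are linearly
disjoint over $\L_0$. We may therefore choose $\fQ_{d+j}$, for $1\le j\le d$,
with Frobenius $z_j$ in $\M$.

By (\ref{sum}), the characters $\chi_i$ on $U_{\fp_i}$ and $\lambda_j$ on
$U_{\fq_j}$ define a cyclic extension $\K/\K_0$ with group $\Delta=\Z/q$. Put
$\L=\K\L_0$. The extension $\L/\L_0$ is defined by composing these characters
with the norm. It has degree $q$, it is totally ramified at all $\fP_i$ and
$g\fQ_j$, and it is unramified elsewhere.

In particular each $\fp_i$ is totally ramified in $\L/\K_0$. So $\L/\K$ is a
$G$-extension with exactly $s$ ramified primes. For odd $p$ the field $\L$ is
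totally real, being Galois of odd degree over $\K_0$. For $p=2$ we have
$\sqrt{-1}\in\K$.

\medskip
{\bf Step 4: the class groups.}
Put $C=Cl_p(\L)$. By Lemma \ref{genus} and (\ref{exact}), the largest abelian
$p$-extension of $\L_0$ containing $\L$ and unramified over $\L$ is $\M\L$.
Hence
$$C_\Delta=\Gal(\M\L/\L)\cong T$$
as $G$-modules. The primes of $\L$ above $\fQ_{d+1},\dots,\fQ_m$ are totally
ramified over $\L_0$. So they are $\Delta$-invariant, and their classes map to
the generators $z_1,\dots,z_d$ of $C_\Delta$. By Nakayama's lemma these classes
generate $C$ over $\Z_p[G\times\Delta]$. Hence $\Delta$ acts trivially on $C$,
and $C\cong T$. In the same way the prime above $\fP_i$ has class $f_i$.

The norm $C\to Cl_p(\K)$ is onto, so $\Delta$ also acts trivially on $Cl_p(\K)$.
Apply Lemma \ref{genus} to $\K/\K_0$. Its group of local values is
$(\Z/q)^{s+m+1}=Y_G$, and we get
$$q\,|Cl_p(\K)|=|Y_G/\theta_\K(E^G)|,\qquad
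\theta_\K=(\chi_1,\dots,\chi_s,\lambda_0,\dots,\lambda_m).$$
For $x\in E$, the element $\theta_\K(Nx)$ is the image of $\theta(x)$ in $Y_G$.
So (\ref{exact}) gives $Y_G/\theta_\K(NE)=T_G\oplus\Z/q$.

The group $E^G$ is generated by $NE$ and the $\eta_j$. Since
$\theta'(\eta_j)=Ny_j$, the vector
$(\lambda_1(\eta_j),\dots,\lambda_m(\eta_j))$ is the image of $y_j$ in
$(R^m)_G$. Together with (\ref{sum}), this shows that $\theta_\K(\eta_j)$ maps to
$(w_j,0)$ in $T_G\oplus\Z/q$. Therefore
$|Cl_p(\K)|=|T_G/\langle w_1,\dots,w_{s-1}\rangle|$. \qed

\section{Examples}

The first two examples show that conditions (ii)--(iv) of Theorem \ref{mainT}
are real restrictions.

\begin{example}
The zero form on $\Z\oplus I$ gives an action with $T=0$ and
$F\cong\Z\oplus I$, so $t=0$ and $a=b=1$. For odd $p$ the possible values of $s$
are $0,2,3$. For $p=2$ they are $1,2,3$. Thus the set of values need not be an
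interval.
\end{example}

\begin{example}
Let $p=2$ and $W=\Z[G]e$, with $\phi(e,e)=1$ and $\phi(e,\tau e)=3$. Then
$H(W)=\Z/8$, with $\tau$ acting as multiplication by $5$, and $t=a=b=0$. So
$s=1$ occurs, and no larger value does.

The discriminant module of an even lattice carries the invariant quadratic form
$Q(x)=\phi(x,x)/2\in\Q/\Z$. On a generator $x$ of $\Z/8$ this form would take a
value $c/16$ with $c$ odd. Then $Q(5x)\ne Q(x)$, so (iv) fails. No free
involution has this first homology.
\end{example}

The next example compares Theorem \ref{mainH} with the earlier upper bound.

\begin{example}
Following an idea of Hempel, Sikora \cite{Si} constructs actions with $s=n$ and
$H=\Z^{n-1}\oplus(\Z\oplus\Z/p)$. Here $\tau$ fixes the first summand and acts
on the second by $(x,y)\mapsto(x,x+y)$. We have $t=1$, $a=n$, $b=0$ and $r_0=1$.
His bound is $s\le n+1$. By Theorem \ref{mainH}, the positive values of $s$ for
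this module are $1,\dots,n$ if $p=2$, and $n,n-2,n-4,\dots$ if $p$ is odd.
\end{example}

The last example shows that the analogy between the two problems does not
extend to the exact ranges.

\begin{example}
Let $p$ be odd, $T=0$ and $F=\Z^{b-1}\oplus I^b$, with $b\ge2$. A $3$-manifold
with these data can have $s=0$ or any $s$ with $2\le s\le2b$, and also $s=1$ if
$b$ is odd. For a number field with $Cl_p(\L)=0$ and with $\o_\L^*\otimes\Z_p$
equal to $F\otimes\Z_p$ up to free summands, the only possibility is $s=b$.
\end{example}

\end{document}
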